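\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\G}[1]{\Gamma\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Singularity of energy measures]{A sharp criterion for the singularity of energy measures under sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We disprove the energy measure singularity dichotomy conjecture of Kajino and Murugan, and we determine exactly for which scale functions the sub-Gaussian heat kernel estimates force the energy measures to be singular.
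\end{abstract}

\maketitle

\section{Introduction}

This paper settles a conjecture of Kajino and Murugan on the singularity of energy measures \cite[Conjecture 2.15]{KM}. We show that the conjecture is false, and we find the necessary and sufficient condition that takes its place.

Let $(X,d)$ be a complete geodesic metric space, $\mu$ a doubling measure on it, and $(\cE,\cF)$ a strongly local regular Dirichlet form on $L^2(X,\mu)$. Definitions are collected in Section \ref{sec:preli}. Every $f\in\cF$ has an \emph{energy measure} $\G{f}$, which plays the role of $|\nabla f|^2\,dx$. We assume the heat kernel estimates \ref{eq:HKE}, in which the scale function $\Psi(r)$ is the time that the diffusion needs to travel the distance $r$. By a result of Murugan \cite{MuruganChain}, such a function necessarily satisfies
\begin{equation}\label{eq:mono2}
\frac{\Psi(r)}{r^2}\le C\,\frac{\Psi(R)}{R^2}\quad\text{for all } 0<r\le R\le 1 .
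\end{equation}

Kusuoka \cite{Kusuoka} discovered that the energy measures of Brownian motion on the Sierpi\'nski gasket are singular with respect to $\mu$. This was extended to other self-similar sets, including the Sierpi\'nski carpet, in \cite{BST,Hino}, and Barlow \cite{Barlow} predicted that singularity follows from the heat kernel estimates alone. Kajino and Murugan \cite[Theorem 2.13]{KM} confirmed this. They proved that all energy measures are singular if
\begin{equation}\label{eq:KM}
\liminf_{\lambda\to\infty}\,\liminf_{r\to0}\frac{\lambda^2\Psi(r/\lambda)}{\Psi(r)}=0,
\end{equation}
and that all of them are absolutely continuous if $\Psi(r)/r^2$ does not tend to zero as $r\to0$. Functions such as $\Psi(r)=r^2/\log(e+1/r)$ belong to neither case. The \emph{energy measure singularity dichotomy conjecture} asserts that singularity persists in the whole gap.

\begin{conjecture}[Conjecture 2.15 \cite{KM}]\label{conj}
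If $(\cE,\cF)$ satisfies \ref{eq:HKE} and $\Psi(r)/r^2\to0$ as $r\to0$, then $\G{f}\perp\mu$ for every $f\in\cF$.
\end{conjecture}

In \cite{KM} the metric is assumed to satisfy the chain condition instead of being geodesic. The two formulations differ only by a bi-Lipschitz change of the metric. In support of the conjecture, Kajino \cite{Kajino} constructed scale irregular gaskets with singular energy measures for which $\Psi(r)/r^2$ decays arbitrarily slowly. Yang \cite{Yang} extended the singularity theorem of \cite{KM} to $p$-energies. To our knowledge, \eqref{eq:KM} has remained the best general sufficient condition for singularity.

Our criterion is stated in terms of the scales
\[
r_n:=\sup\{r\in(0,1]:\Psi(r)\le 4^{-n}r^2\},\qquad n\in\N .
\]
The following is the main result. A version for all $p$-energies, $1<p<\infty$, is given in Theorem \ref{thm:general}.

\begin{theorem}\label{thm:main}
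Let $\Psi$ be a scale function which satisfies \eqref{eq:mono2} and $\Psi(r)/r^2\to0$ as $r\to0$. Consider the condition
\begin{equation}\label{eq:div}
\sum_{n=1}^\infty\frac{r_{n+k}}{r_n}=\infty\quad\text{for every }k\in\N .
\end{equation}
\begin{enumerate}
\item Suppose that \eqref{eq:div} holds. If $(X,d)$ is complete and geodesic, $\mu$ is doubling, and $(\cE,\cF)$ is a strongly local regular Dirichlet form on $L^2(X,\mu)$ satisfying \ref{eq:HKE}, then $\G{f}\perp\mu$ for every $f\in\cF$.
\item Suppose that \eqref{eq:div} fails. Then there are a geodesic metric $\rho$ on $[0,1]^2$ and a weight $0<w\le1$ with the following properties. The measure $\mu=w\,dx$ is doubling for $\rho$, and the Dirichlet integral $\int|\nabla f|^2\,dx$ is a strongly local regular Dirichlet form on $L^2(\mu)$ which satisfies \ref{eq:HKE} for $\rho$. In particular, $\G{f}\ll\mu$ for every $f\in\cF$.
\item Suppose that \eqref{eq:div} fails. Then, among the spaces in \textup{(1)}, there is also one on which all energy measures are singular, and one on which some energy measure is neither singular nor absolutely continuous.
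\end{enumerate}
\end{theorem}

For $\Psi(r)=r^2/\log(e+1/r)$ we have $r_n\asymp\exp(-4^n)$. Hence part (2) applies, and Conjecture \ref{conj} fails already for a time change of reflected Brownian motion in a square.

Part (1) improves the theorem of \cite{KM}, because \eqref{eq:KM} prevents the terms in \eqref{eq:div} from tending to zero; see Remark \ref{rem:KM}. To locate the threshold, let $\gamma>0$ and
\[
\Psi(r)=r^{2+(\log\log(1/r))^{-\gamma}}\quad\text{for small } r.
\]
Then $r_{n+k}/r_n=\exp\big(-(k\log4+o(1))(\log n)^\gamma\big)$. None of these functions satisfies \eqref{eq:KM}, and singularity is forced precisely when $\gamma<1$.

In the counterexample, the cutoff functions are handled by the method by which Anttila \cite{AnttilaRefl} treated reflected diffusion on inner uniform domains. He equips a subset of a known space with its path metric, compares the new balls with the ambient ones, and checks the \emph{cutoff energy condition} of \cite{AnttilaCE} for cutoff functions taken from the ambient space. We check the same condition for a path metric on the square whose length density is infinite almost everywhere. It is finite on a dense network of segments, and the geodesics exploit this network. When \eqref{eq:div} fails, the neighborhoods of the network can be made so thin that the measure is distorted only finitely many times at almost every point. Deformations of Euclidean space by weights go back to David and Semmes \cite{DS,Semmes}. Simultaneous changes of the metric and the measure of a diffusion were used in \cite{BM,KMconf}.

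For part (1) we show that some such network is unavoidable. The chaining argument of \cite{KM} produces holes in any set on which an energy measure is comparable to $\mu$. We add up the sizes of these holes over all scales, as in the porosity criteria for null sets of doubling measures; see \cite{ORS} and its references. The approximation by harmonic functions in \cite{KM} is replaced by discrete convolutions, like those in the regularity proof of \cite{AnttilaRefl}. As a result, only the Poincar\'e inequality and a capacity bound are needed.

\subsection*{Organization of the paper}
Section \ref{sec:preli} contains the definitions and the characterization of heat kernel estimates that we use.

In Section \ref{sec:aux} we study the scales $r_n$ and bound energy measures by oscillations of averages.

Section \ref{sec:main} contains the singularity argument, the examples, and the proofs of Theorems \ref{thm:main} and \ref{thm:general}.

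\section{Preliminary}\label{sec:preli}

We write $a\lesssim b$ if $a\le Cb$ for a constant $C$ which depends only on the fixed data, and $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Metric spaces}
Our metric spaces $(X,d)$ are complete and geodesic and have at least two points. Open balls are denoted by $B(x,r)$. A Borel measure $\mu$ is \emph{doubling} if $0<\mu(B(x,2r))\le C\mu(B(x,r))<\infty$ for all $x\in X$ and $r>0$. In that case closed bounded sets are compact, and there is an integer $\alpha\ge1$ such that
\begin{equation}\label{eq:doubling}
\mu(B(x,R))\lesssim (R/r)^\alpha\mu(B(y,r))\quad\text{if } 0<r\le R\text{ and } d(x,y)\le R .
\end{equation}
For each $r>0$ we fix a maximal $r$-separated set $Z_r\subseteq X$. The balls $B(z,r)$, $z\in Z_r$, cover $X$, and for fixed $\Lambda$ the balls $B(z,\Lambda r)$ have bounded overlap. We refer to \cite{HKST} for these facts.

The $\mu$-average of $f$ over a ball $B$ is denoted by $f_B$. A \emph{cutoff function} for $U\subseteq V$ is a function $\xi\in C_c(X)$ with $0\le\xi\le1$ which equals $1$ on $U$ and $0$ outside $V$.

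\subsection{Energies}
We use the regular local $p$-Dirichlet spaces of Eriksson-Bique and Murugan \cite{EBM}, see also \cite[Section 2]{EB}, under a shorter name.

\begin{definition}\label{def:energy}
Let $1<p<\infty$. A \emph{$p$-energy} on $(X,d,\mu)$ consists of a linear subspace $\cF\subseteq L^p(X,\mu)$ and finite Borel measures $\G{f}$, $f\in\cF$, with the following properties. We write $\cE(f):=\G{f}(X)$.
\begin{enumerate}
\item[(E1)] For every Borel set $E$, the map $f\mapsto\G{f}(E)^{1/p}$ is a seminorm. The space $\cF$ is complete for the norm $(\|f\|_{L^p}^p+\cE(f))^{1/p}$.
\item[(E2)] If $f\in\cF$ and $\psi:\R\to\R$ is $1$-Lipschitz with $\psi(0)=0$, then $\psi\circ f\in\cF$ and $\G{\psi\circ f}\le\G{f}$.
\item[(E3)] If $f\in\cF$ is constant on an open set $U$, then $\G{f}(U)=0$.
\item[(E4)] If $f_i\in\cF$, $f_i\to f$ in $L^p(X,\mu)$ and $\sup_i\cE(f_i)<\infty$, then $f\in\cF$ and $\G{f}(E)\le\liminf_i\G{f_i}(E)$ for every Borel set $E$.
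\item[(E5)] The space $\cF\cap C_c(X)$ is dense in $\cF$ and uniformly dense in $C_c(X)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:DF}
A strongly local regular Dirichlet form, together with its energy measures, is a $2$-energy; see \cite[Section 3.2]{FOT} and \cite{EBM}. For (E4), note that $f_i\to f$ weakly in the Hilbert space $\cF$, and that continuous seminorms are weakly lower semicontinuous.
\end{remark}

\subsection{Heat kernel estimates}
A \emph{scale function} is an increasing homeomorphism $\Psi$ of $(0,\infty)$ such that, for some $1<\beta_L\le\beta_U$,
\begin{equation}\label{eq:scale}
(R/r)^{\beta_L}\lesssim\Psi(R)/\Psi(r)\lesssim(R/r)^{\beta_U}\quad\text{for all }0<r\le R .
\end{equation}
We put $\Phi(s):=\sup_{r>0}\big(s/r-1/\Psi(r)\big)$.

\begin{definition}
A strongly local regular Dirichlet form satisfies the \emph{heat kernel estimates} \ref{eq:HKE} if its semigroup has an integral kernel $p_t$ and there are $C,c>0$ such that, for all $t>0$ and almost all $x,y\in X$,
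\begin{equation}\label{eq:HKE}\tag*{$\mathrm{HKE}(\Psi)$}
\begin{aligned}
p_t(x,y)&\le\frac{C}{\mu(B(x,\Psi^{-1}(t)))}\exp\Big(-ct\,\Phi\Big(\frac{c\,d(x,y)}{t}\Big)\Big),\\
p_t(x,y)&\ge\frac{c}{\mu(B(x,\Psi^{-1}(t)))}\quad\text{if }d(x,y)\le c\,\Psi^{-1}(t).
\end{aligned}
\end{equation}
\end{definition}

On a geodesic space, the usual chaining argument upgrades the second line to the full off-diagonal lower bound considered in \cite{KM,Kajino}.

\begin{definition}
A $p$-energy satisfies the \emph{Poincar\'e inequality} if there is $\lambda\ge1$ such that, for all $x\in X$, $r>0$ and $f\in\cF$,
\begin{equation}\label{eq:PI}\tag*{$\mathrm{PI}_p(\Psi)$}
\int_{B(x,r)}|f-f_{B(x,r)}|^p\,d\mu\lesssim\Psi(r)\,\G{f}(B(x,\lambda r)).
\end{equation}
It satisfies the \emph{capacity bound} if for all $x\in X$ and $0<R<\diam X$ there is a cutoff function $\xi\in\cF$ for $B(x,R)\subseteq B(x,2R)$ with
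\begin{equation}\label{eq:Cap}\tag*{$\mathrm{Cap}_p(\Psi)$}
\cE(\xi)\lesssim\mu(B(x,R))/\Psi(R).
\end{equation}
It satisfies the \emph{cutoff energy condition} with exponent $\delta>0$ if these cutoff functions can instead be chosen so that, for all $y\in X$ and $0<r\le3R$,
\begin{equation}\label{eq:CE}\tag*{$\mathrm{CE}_{p,\delta}(\Psi)$}
\G{\xi}(B(y,r))\lesssim\Big(\frac rR\Big)^\delta\frac{\mu(B(y,r))}{\Psi(r)} .
\end{equation}
\end{definition}

Taking $y=x$ and $r=3R$, we see that \ref{eq:CE} implies \ref{eq:Cap}. The following result is our only input from heat kernel theory.

\begin{lemma}[Theorem 4.9 \cite{AnttilaCE}]\label{lem:char}
Let $(X,d)$ be complete and geodesic, $\mu$ doubling and $\Psi$ a scale function. A strongly local regular Dirichlet form on $L^2(X,\mu)$ satisfies \ref{eq:HKE} if and only if it satisfies $\mathrm{PI}_2(\Psi)$ and $\mathrm{CE}_{2,\delta}(\Psi)$ for some $\delta>0$.
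\end{lemma}

\section{Auxiliary lemmas}\label{sec:aux}

From now on we fix $1<p<\infty$ and a scale function $\Psi$. We extend the notation of the introduction by
\begin{equation}\label{eq:rn}
r_n:=\sup\{r\in(0,1]:\Psi(r)\le2^{-pn}r^p\},
\end{equation}
and we understand \eqref{eq:div} with this sequence. We use the conventions $\sup\emptyset=0$ and $0/0=0$. Thus all $r_n$ are positive if \eqref{eq:div} holds, and also if $\Psi(r)/r^p\to0$ as $r\to0$. The counterpart of \eqref{eq:mono2} is
\begin{equation}\label{eq:mono}
\Psi(r)/r^p\lesssim\Psi(R)/R^p\quad\text{for all }0<r\le R\le1 .
\end{equation}

The second part of the next lemma explains why no dimension appears in \eqref{eq:div}.

\begin{lemma}\label{lem:rn}
Assume that $r_n>0$ for all $n$.
\begin{enumerate}
\item For all large $n$ and all $j\ge0$ we have $\Psi(r_n)=2^{-pn}r_n^p$ and $r_{n+j}\lesssim2^{-pj/\beta_U}r_n$.
\item If $k,q\in\N$ and $\sum_n(r_{n+k}/r_n)^q<\infty$, then $\sum_nr_{n+qk}/r_n<\infty$.
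\end{enumerate}
\end{lemma}

\begin{proof}
If $2^{-pn}<\Psi(1)$, then $r_n<1$, and the identity in (1) follows from the continuity of $\Psi$. The sequence $r_n$ is non-increasing, so \eqref{eq:scale} gives
\[
2^{pj}\le\Psi(r_n)/\Psi(r_{n+j})\lesssim(r_n/r_{n+j})^{\beta_U}.
\]
For (2), the inequality of arithmetic and geometric means yields
\[
\frac{r_{n+qk}}{r_n}=\prod_{i=0}^{q-1}\frac{r_{n+ik+k}}{r_{n+ik}}\le\frac1q\sum_{i=0}^{q-1}\Big(\frac{r_{n+ik+k}}{r_{n+ik}}\Big)^q ,
\]
and we sum over $n$.
\end{proof}

\begin{remark}\label{rem:KM}
Let $p=2$ and let $\Psi$ be as in Theorem \ref{thm:main}. Suppose that $r_{n+k}/r_n\to0$ for some $k$, and fix $\lambda>1$. If $r$ is small and $r_{n+1}<r\le r_n$, then $r/\lambda>r_{n+1+k}$. Hence $\Psi(r/\lambda)>4^{-n-1-k}(r/\lambda)^2$, while $\Psi(r)\le C4^{-n}r^2$ by \eqref{eq:mono2}. The inner limit in \eqref{eq:KM} is therefore at least $C^{-1}4^{-k-1}$ for every $\lambda$. In particular, \eqref{eq:KM} implies \eqref{eq:div}.
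\end{remark}

When \eqref{eq:div} fails, $\Psi$ has the following normal form, on which the examples are built.

\begin{lemma}\label{lem:normal}
Assume that \eqref{eq:mono} holds, that $\Psi(r)/r^p\to0$ as $r\to0$, and that \eqref{eq:div} fails. Then there are powers of two $A\ge2$ and $M_n\ge A^4$, $n\ge0$, such that $\sum_n1/M_n<\infty$ and
\begin{equation}\label{eq:normal}
\Psi(r)\asymp A^{-pn}r^p\quad\text{for all } n\ge 0 \text{ and } s_{n+1}\le r\le s_n,
\end{equation}
where $s_0:=1$ and $s_{n+1}:=s_n/M_n$.
\end{lemma}

\begin{proof}
Choose $k$ with $\sum_nr_{n+k}/r_n<\infty$, and put $A:=2^k$. Let $t_j$ be the largest number of the form $2^{-i}$, $i\ge0$, with $t_j\le r_{kj}$. Then $\sum_jt_{j+1}/t_j<\infty$. Choose $j_0$ so large that, for $j\ge j_0$, we have $t_j/t_{j+1}\ge A^4$ and Lemma \ref{lem:rn}(1) applies to $n=kj$. Put $M_n:=t_{j_0+n}/t_{j_0+n+1}$, so that $s_n\asymp r_{k(j_0+n)}$.

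If $j\ge j_0$ and $r_{k(j+1)}\le r\le r_{kj}$, then \eqref{eq:mono}, used at both endpoints, gives $\Psi(r)\asymp A^{-pj}r^p$. Together with \eqref{eq:scale}, this proves \eqref{eq:normal}.
\end{proof}

For the rest of this section we consider a $p$-energy satisfying \ref{eq:PI} and \ref{eq:Cap} on a space $(X,d,\mu)$ with $\mu$ doubling. Applying \ref{eq:PI} to $B(x,4r)$ gives
\begin{equation}\label{eq:averages}
|f_{B(x,r)}-f_{B(y,r)}|^p\lesssim\Psi(r)\,\frac{\G{f}(B(x,4\lambda r))}{\mu(B(x,r))}\quad\text{if }d(x,y)\le3r .
\end{equation}
For $z\in Z_r$ and $E\subseteq X$ we write
\begin{align*}
O_r(z)&:=\max\{|f_{B(z',r)}-f_{B(z,r)}|:z'\in Z_r,\ d(z,z')<3r\},\\
Z_r(E)&:=\{z\in Z_r:B(z,r)\cap E\ne\emptyset\}.
\end{align*}

\begin{lemma}\label{lem:osc}
For every $f\in\cF\cap C_c(X)$ and every Borel set $E\subseteq X$,
\[
\G{f}(E)\lesssim\liminf_{r\to0}\sum_{z\in Z_r(E)}\frac{O_r(z)^p}{\Psi(r)}\,\mu(B(z,r)).
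\]
\end{lemma}

\begin{proof}
Let $0<r<\diam X$ and enumerate $Z_r=\{z_1,z_2,\dots\}$. Let $\xi_i$ be the cutoff function for $B(z_i,r)\subseteq B(z_i,2r)$ given by \ref{eq:Cap}, and put
\[
\varphi_i:=(\xi_1+\dots+\xi_i)\wedge1-(\xi_1+\dots+\xi_{i-1})\wedge1 .
\]
Then $\varphi_i\in\cF$, $0\le\varphi_i\le\xi_i$ and $\sum_i\varphi_i=1$.

Fix $z\in Z_r$ and let $I(z):=\{i:d(z_i,z)<3r\}$. This set has bounded cardinality, and $\xi_i$ vanishes on $B(z,r)$ for $i\notin I(z)$. By (E1)--(E3),
\[
\G{\varphi_i}(B(z,r))^{1/p}\le2\sum_{j\in I(z)}\cE(\xi_j)^{1/p}\lesssim\Big(\frac{\mu(B(z,r))}{\Psi(r)}\Big)^{1/p}\quad\text{for all } i.
\]
Consider the discrete convolution $f_r:=\sum_if_{B(z_i,r)}\varphi_i$. The sum is finite because $f$ has compact support. On $B(z,r)$, the function $f_r$ differs from
\[
\sum_{i\in I(z)}\big(f_{B(z_i,r)}-f_{B(z,r)}\big)\varphi_i
\]
by a constant. Hence (E1) and (E3) give
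\begin{equation}\label{eq:conv}
\G{f_r}(B(z,r))\lesssim\frac{O_r(z)^p}{\Psi(r)}\,\mu(B(z,r)).
\end{equation}
Summing over $Z_r$, and using \eqref{eq:averages} and the bounded overlap, we get $\cE(f_r)\lesssim\cE(f)$. As $r\to0$, the functions $f_r$ converge uniformly to $f$, and their supports stay in a compact set. Thus $\G{f}(E)\le\liminf_{r\to0}\G{f_r}(E)$ by (E4). It remains to sum \eqref{eq:conv} over $Z_r(E)$.
\end{proof}

\section{Main theorem}\label{sec:main}

We now state the result for general $p$. Theorem \ref{thm:main} is deduced from it at the end of the section.

\begin{theorem}\label{thm:general}
Let $1<p<\infty$, let $\Psi$ be a scale function, and define $r_n$ by \eqref{eq:rn}.
\begin{enumerate}
\item Suppose that \eqref{eq:div} holds. If $(X,d)$ is complete and geodesic and $\mu$ is doubling, then every $p$-energy satisfying \ref{eq:PI} and \ref{eq:Cap} has $\G{f}\perp\mu$ for all $f\in\cF$.
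\item Suppose that \eqref{eq:div} fails, that \eqref{eq:mono} holds and that $\Psi(r)/r^p\to0$ as $r\to0$. Then there are two compact geodesic spaces, each with a doubling measure and a $p$-energy satisfying \ref{eq:PI} and \ref{eq:CE} for some $\delta>0$. On the first one all energy measures are absolutely continuous, and on the second one all are singular.
\end{enumerate}
\end{theorem}

\subsection{Singularity}

\begin{proposition}\label{prop:sing}
Consider a $p$-energy as in Theorem \ref{thm:general}\textup{(1)}, and assume that $r_n>0$ for all $n$. If $\G{f}$ is not singular with respect to $\mu$ for some $f\in\cF$, then \eqref{eq:div} fails.
\end{proposition}

\begin{proof}
The functions with singular energy measure form a closed subset of $\cF$. Indeed, if $f_i\to f$ in $\cF$, then there is a $\mu$-null set $N$ that carries every $\G{f_i}$, and (E1) gives $\G{f}(X\setminus N)\le\cE(f-f_i)\to0$. By (E5) we may therefore assume that $f\in\cF\cap C_c(X)$.

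Let $g$ be the density of the absolutely continuous part of $\G{f}$. After multiplying $f$ by a constant, we have $\mu(\{1<g<2\})>0$. By the differentiation theorem for measures \cite[Section 3.4]{HKST}, the ratio $\G{f}(B(x,r))/\mu(B(x,r))$ tends to $g(x)$ as $r\to0$ for $\mu$-almost every $x$. Hence there are a compact set $E$ and $r_*>0$ such that
\[
0<\mu(E)\le\G{f}(E),\qquad\G{f}(B(x,r))\le2\mu(B(x,r))\quad\text{for }x\in E,\ r<r_* .
\]
In what follows, the implicit constants do not depend on $f$ or $E$, while the meaning of ``small'' may depend on them. If $s$ is small, $\dist(y,E)\le s$ and $d(y,y')\le3s$, then $\G{f}(B(y,4\lambda s))\lesssim\mu(B(y,s))$. By \ref{eq:PI} and \eqref{eq:averages},
\begin{equation}\label{eq:nearE}
\int_{B(y,s)}|f-f_{B(y,s)}|^p\,d\mu\lesssim\Psi(s)\mu(B(y,s)),\qquad|f_{B(y,s)}-f_{B(y',s)}|^p\lesssim\Psi(s).
\end{equation}

\emph{Step 1: $f$ oscillates on many balls.} For $c_0>0$ put
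\[
Y_r:=\{z\in Z_r(E):O_r(z)^p\ge c_0\Psi(r)\}.
\]
Let $r$ be small. By \eqref{eq:nearE} we have $O_r(z)^p\lesssim\Psi(r)$ for all $z\in Z_r(E)$. Since $E$ is compact,
\[
\sum_{z\in Z_r(E)}\mu(B(z,r))\lesssim\mu(\{\dist(\cdot,E)<2r\})\le2\mu(E).
\]
Lemma \ref{lem:osc} now gives
\[
\mu(E)\lesssim c_0\,\mu(E)+\sum_{z\in Y_r}\mu(B(z,r)),
\]
with a constant independent of $c_0$. We fix $c_0$ so small that the first term can be absorbed. Then, for all small $r$,
\begin{equation}\label{eq:many}
\sum_{z\in Y_r}\mu(B(z,r))\gtrsim\mu(E).
\end{equation}

\emph{Step 2: oscillation requires a hole.} Let $0<s\le r$ be small and $z\in Z_r$. We claim that
\begin{equation}\label{eq:nohole}
\dist(y,E)\le s\ \text{ for all }y\in B(z,5r)\quad\Longrightarrow\quad O_r(z)^p\le C_1\Big(\frac rs\Big)^p\Psi(s).
\end{equation}
A geodesic from $z$ to $y\in B(z,5r)$ stays in $B(z,5r)$, and it can be cut into at most $6r/s$ pieces of length at most $s$. By the second estimate in \eqref{eq:nearE},
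\[
|f_{B(y,s)}-f_{B(z,s)}|\lesssim(r/s)\Psi(s)^{1/p}.
\]
The balls $B(y,s)$ with $y\in Z_s\cap B(z,5r)$ cover $B(z,4r)$, lie in $B(z,6r)$ and have bounded overlap. Using the first estimate in \eqref{eq:nearE} on each of them, we obtain
\[
\int_{B(z,4r)}|f-f_{B(z,s)}|^p\,d\mu\lesssim(r/s)^p\Psi(s)\,\mu(B(z,r)).
\]
The balls in the definition of $O_r(z)$ lie in $B(z,4r)$ and have measure comparable to $\mu(B(z,r))$. This proves \eqref{eq:nohole}.

\emph{Step 3: adding up the holes.} Fix $k\in\N$ with $C_12^{-pk}<c_0$. Let $n$ be large, $r:=r_n$ and $s:=r_{n+k}$. By Lemma \ref{lem:rn}(1), these radii are small and $(r/s)^p\Psi(s)=2^{-pk}\Psi(r)$. By \eqref{eq:nohole}, for each $z\in Y_r$ there is thus a point $y_z\in B(z,5r)$ with $\dist(y_z,E)>s$. The ball $B(y_z,s/2)$ lies in $B(z,6r)$ and in the shell
\[
U_n:=\{x\in X:r_{n+k}/2<\dist(x,E)<7r_n\}.
\]
The balls $B(z,6r)$ have bounded overlap, so \eqref{eq:doubling} and \eqref{eq:many} imply
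\[
\mu(U_n)\gtrsim\sum_{z\in Y_r}\mu(B(y_z,s/2))\gtrsim\Big(\frac{r_{n+k}}{r_n}\Big)^\alpha\mu(E).
\]
If $U_n$ meets $U_{n+k+j}$ for some $j\ge0$, then $r_{n+k}<14\,r_{n+k+j}$, and Lemma \ref{lem:rn}(1) bounds $j$. Hence the shells have bounded overlap. They lie in a bounded set, so $\sum_n\mu(U_n)<\infty$. We conclude that $\sum_n(r_{n+k}/r_n)^\alpha<\infty$. By Lemma \ref{lem:rn}(2), the series in \eqref{eq:div} converges with $\alpha k$ in place of $k$.
\end{proof}

\subsection{A path metric on the square}\label{subsec:metric}
In this subsection and the next one, $\Psi$ is as in Theorem \ref{thm:general}(2), and $A$, $M_n$, $s_n$ are given by Lemma \ref{lem:normal}. We first work on $X:=[0,1]^2$. Ambient distances $|x-y|$, lengths of curves and the balls $B(x,t)\subseteq X$ refer to the maximum norm.

We define closed squares called \emph{cells}. The only cell of generation $0$ is $X$. A cell $Q$ of generation $n$ is cut into a grid of $M_n^2$ congruent squares. Those which meet $\partial Q$ are the \emph{outer children} of $Q$. Each of the remaining squares is cut further into $A^2$ congruent squares, and these are the \emph{inner children} of $Q$. The children are the cells of generation $n+1$. All cells are dyadic squares, and the cells of one generation tile $X$.

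If $Q$ has generation $n$ and side length $\ell(Q)$, we put
\[
\sigma(Q):=s_n/\ell(Q).
\]
Thus $\sigma(X)=1$, an outer child of $Q$ has the value $\sigma(Q)$, and an inner child has the value $A\sigma(Q)$. If two cells $Q,Q'$ of the same generation intersect, then
\begin{equation}\label{eq:neighbors}
A^{-1}\le\sigma(Q)/\sigma(Q')\le A .
\end{equation}
This is clear if they have the same parent. Otherwise both are outer children of intersecting cells, and \eqref{eq:neighbors} follows by induction.

Let $\sigma_n(x)$ be the minimum of $\sigma(Q)$ over the cells $Q\ni x$ of generation $n$, and let $S_n$ be the union of the boundaries of all cells of generation $n$. Then $S_n\subseteq S_{n+1}$ and $\sigma_n\le\sigma_{n+1}\le A\sigma_n$. A child that meets the boundary of its parent is outer, so $\sigma_{n+1}=\sigma_n$ on $S_n$. Consequently, the Borel function
\[
\sigma_\infty:=\lim_{n\to\infty}\sigma_n:X\to[1,\infty]
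\]
equals $\sigma_n$ on $S_n$. We define
\[
\rho(x,y):=\inf_\gamma\int_\gamma\sigma_\infty\,ds,\qquad D(x,r):=\{y\in X:\rho(x,y)<r\},
\]
where $\gamma$ ranges over the rectifiable curves in $X$ from $x$ to $y$.

\begin{lemma}\label{lem:diam}
Every cell of generation $n$ has $\rho$-diameter at most $8As_n$. In particular, $\rho$ is a metric on $X$ and $\rho(x,y)\ge|x-y|$.
\end{lemma}

\begin{proof}
Let $Q$ be a cell of generation $j$ and $Q'$ a child of $Q$. Starting from the lower left corner of $Q'$, move left to the side of the grid square containing $Q'$, then down to the bottom of $Q$, and then left to the lower left corner of $Q$. This path has length at most $2\ell(Q)$. It lies in $S_{j+1}\cap Q$, where $\sigma_\infty=\sigma_{j+1}\le A\sigma(Q)$. The integral of $\sigma_\infty$ over it is therefore at most $2As_j$.

Now let $x$ belong to a cell $Q_n$ of generation $n$, and choose successive children $Q_n\supseteq Q_{n+1}\supseteq\cdots$ containing $x$. Concatenating the paths above, we get a rectifiable curve from the lower left corner of $Q_n$ to $x$. The integral of $\sigma_\infty$ over this curve is at most $2A\sum_{j\ge n}s_j\le4As_n$. The last assertion holds because $\sigma_\infty\ge1$.
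\end{proof}

\begin{lemma}\label{lem:local}
For every $\Lambda\ge1$ there is $C_\Lambda\ge1$ with the following property. If $|x-y|\le\Lambda s_n/\sigma_n(x)$ and $Q\ni y$ is a cell of generation $n$, then
\[
C_\Lambda^{-1}\le\sigma(Q)/\sigma_n(x)\le C_\Lambda .
\]
\end{lemma}

\begin{proof}
Assume first that $|x-y|<s_n/(A\sigma_n(x))$. Let $P\ni x$ be a cell of generation $n$ with $\sigma(P)=\sigma_n(x)$, so that $|x-y|<\ell(P)/A$. Consider a dyadic square $T\subseteq X$ of side length $\ell(P)/A$ which meets $P$ at a point $v$. Some cell of generation $n$ contains $v$ and has interior points in common with $T$. By \eqref{eq:neighbors} this cell is at least as large as $T$, and so it contains $T$. The squares $T$ cover a neighborhood of $y$ in $X$, so $Q$ has interior points in common with one of them. Hence $Q$ is the cell containing that square, $Q$ meets $P$, and \eqref{eq:neighbors} gives the claim with the constant $A$.

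In general, fix $j$ with $A^{4j}>A\Lambda$. If $n<j$, then both $\sigma(Q)$ and $\sigma_n(x)$ lie in $[1,A^j]$. If $n\ge j$, then
\[
s_n/\sigma_n(x)\le A^{-4j}s_{n-j}/\sigma_{n-j}(x),
\]
so the first case applies to the ancestor of $Q$ in generation $n-j$. The claim follows with $C_\Lambda=A^{j+1}$.
\end{proof}

For $r>0$ let $n(r)$ be the least $n\ge0$ with $s_{n+1}<r$, and put
\[
\tau(x,r):=r/\sigma_{n(r)}(x).
\]
If $r\le R$, then $0\le n(r)-n(R)$ and $A^{n(r)-n(R)}\le AR/r$, because $M_j\ge A$. Therefore
\begin{equation}\label{eq:tau}
\frac Rr\le\frac{\tau(x,R)}{\tau(x,r)}\le A\Big(\frac Rr\Big)^2\quad\text{for }0<r\le R .
\end{equation}

The next lemma compares intrinsic and ambient balls. It plays the role that V\"ais\"al\"a's theorem on inner uniform domains has in \cite{AnttilaRefl}.

\begin{lemma}\label{lem:balls}
There is $K\ge1$ such that
\begin{equation}\label{eq:balls}
D(x,r/K)\subseteq B(x,\tau(x,r))\subseteq D(x,Kr)\quad\text{for all }x\in X,\ r>0 .
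\end{equation}
Moreover, $\tau(y,r)\asymp\tau(x,r)$ whenever $\rho(x,y)<5r$. The metric $\rho$ is geodesic and induces the usual topology of $X$.
\end{lemma}

\begin{proof}
If $r>1$, then $\tau(x,r)=r$, and \eqref{eq:balls} follows from Lemma \ref{lem:diam}. Let $r\le1$, $n:=n(r)$ and $t:=\tau(x,r)$. Then $s_{n+1}<r\le s_n$ and $t\le s_n/\sigma_n(x)$.

By Lemma \ref{lem:local}, we have $\sigma_\infty\ge\sigma_n\gtrsim\sigma_n(x)$ on $B(x,t)$. Every curve from $x$ that leaves $B(x,t)$ thus satisfies $\int_\gamma\sigma_\infty\,ds\gtrsim\sigma_n(x)t=r$. This gives the first inclusion.

Next, let $y\in B(x,t)$, and consider the cells of generation $n+1$ which meet the segment from $x$ to $y$. By Lemma \ref{lem:local}, applied to their parents, their side lengths are comparable to $s_{n+1}/\sigma_n(x)=ts_{n+1}/r$. A comparison of areas shows that their number is at most a constant times $r/s_{n+1}$. Some chain of these cells connects $x$ to $y$. Lemma \ref{lem:diam} now gives $\rho(x,y)\lesssim r$, which is the second inclusion.

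If $\rho(x,y)<5r$, then \eqref{eq:balls} and \eqref{eq:tau} give $|x-y|<\tau(x,5Kr)\lesssim\tau(x,r)$. For $r\le1$, Lemma \ref{lem:local} yields $\tau(y,r)\asymp\tau(x,r)$. For $r>1$ both quantities equal $r$.

The topologies agree by \eqref{eq:balls}. The $\rho$-length of a rectifiable curve $\gamma$ is at most $\int_\gamma\sigma_\infty\,ds$, so $(X,\rho)$ is a length space. It is compact, and hence geodesic \cite[Theorem 2.5.23]{BBI}.
\end{proof}

\subsection{The examples}
We keep the notation of Subsection \ref{subsec:metric}. Outside the null set $\bigcup_nS_n$, put
\[
w_n:=(A^{-n}\sigma_n)^p .
\]
Then $w_0=1$. Moreover, $w_{n+1}=w_n$ on the inner children and $w_{n+1}=A^{-p}w_n$ on the outer children of the cells of generation $n$. We define
\[
w:=\lim_{n\to\infty}w_n,\qquad d\mu:=w\,dx .
\]

Here the summability of $1/M_n$ enters. The inner children occupy the fraction $(1-2/M_n)^2$ of the area of their parent. By the Borel--Cantelli lemma, almost every point lies in only finitely many outer children. Hence $0<w\le1$ almost everywhere. Furthermore, on a cell $Q$ of generation $n$ the function $w_n$ has a constant value $w_n(Q)$, and
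\begin{equation}\label{eq:mass}
w\le w_n(Q)\ \text{ a.e. on }Q,\qquad\mu(Q)\ge\theta\,w_n(Q)\,\ell(Q)^2,
\end{equation}
where $\theta:=\prod_{j\ge0}(1-2/M_j)^2>0$.

\begin{lemma}\label{lem:volume}
The measure $\mu$ is doubling on $(X,\rho)$. For each fixed $R_0\ge1$, and for all $x\in X$ and $0<r\le R_0$, we have with $t:=\tau(x,r)$
\begin{equation}\label{eq:volume}
w\lesssim\frac{\Psi(r)}{t^p}\ \text{ a.e. on }B(x,t),\qquad\mu(D(x,r))\asymp\mu(B(x,t))\asymp\Psi(r)\,t^{2-p}.
\end{equation}
\end{lemma}

\begin{proof}
We first prove the estimates that involve $B(x,t)$. If $1<r\le R_0$, they are trivial. Let $r\le1$ and $n:=n(r)$. By \eqref{eq:normal},
\[
(A^{-n}\sigma_n(x))^p=A^{-pn}r^p/t^p\asymp\Psi(r)/t^p .
\]
By Lemma \ref{lem:local}, it follows that $w_n(Q)\asymp\Psi(r)/t^p$ for every cell $Q$ of generation $n$ that meets $B(x,t)$. This gives the upper bounds for $w$ and $\mu(B(x,t))$.

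For the lower bound, let $j\ge1$ and consider the cells of generation $n+j$ that meet $B(x,t/2)$. By Lemma \ref{lem:local}, their side lengths are at most a constant, independent of $j$, times
\[
s_{n+j}/\sigma_n(x)\le A^{-4(j-1)}t .
\]
We can therefore fix $j$, independently of $x$ and $r$, so that these cells lie in $B(x,t)$. They cover $B(x,t/2)$, and $w_{n+j}\gtrsim\Psi(r)/t^p$ on each of them. By \eqref{eq:mass}, $\mu(B(x,t))\gtrsim\Psi(r)t^{2-p}$.

By \eqref{eq:balls} we have $B(x,\tau(x,r/K))\subseteq D(x,r)\subseteq B(x,\tau(x,Kr))$. The estimate for $\mu(D(x,r))$ now follows from what we have proved, with $KR_0$ in place of $R_0$, and from \eqref{eq:scale} and \eqref{eq:tau}. The same two inequalities give the doubling property, since $D(x,r)=X$ for $r>8A$.
\end{proof}

\begin{proposition}\label{prop:square}
Let $\cF:=W^{1,p}((0,1)^2)$ and $d\G{f}:=|\nabla f|^p\,dx$. This is a $p$-energy on $(X,\rho,\mu)$ which satisfies \ref{eq:PI} and \ref{eq:CE} with $\delta=p$. Moreover, $\G{f}\ll\mu$ for all $f\in\cF$.
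\end{proposition}

\begin{proof}
The measures $\mu$ and $dx$ have the same null sets, which proves the last claim. Since $w\le1$, we have $\|f\|_{L^p(\mu)}\le\|f\|_{L^p(dx)}$. Conversely, if $m:=\int_Xf\,dx$, then
\[
|m|\,\mu(X)^{1/p}\le\|f\|_{L^p(\mu)}+\|f-m\|_{L^p(dx)}.
\]
By the Euclidean Poincar\'e inequality, the norm in (E1) is thus equivalent to the usual Sobolev norm. Properties (E1)--(E5) now reduce to standard facts about $W^{1,p}$, because $\rho$ induces the usual topology. In particular, (E4) follows from the weak convergence of the gradients.

We turn to the Poincar\'e inequality. As $D(x,r)=X$ for $r>8A$ and $\Psi$ is increasing, we may assume that $r\le9A$. Let $t:=\tau(x,Kr)$ and $B:=B(x,t)$. Then $D(x,r)\subseteq B\subseteq D(x,K^2r)$, and $B$ is a rectangle whose sides are comparable to $t$. Let $m$ be the Lebesgue average of $f$ over $B$. By \eqref{eq:volume} and the Euclidean Poincar\'e inequality on $B$,
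\begin{align*}
\int_{D(x,r)}|f-f_{D(x,r)}|^p\,d\mu&\le2^p\int_B|f-m|^pw\,dx\lesssim\frac{\Psi(r)}{t^p}\int_B|f-m|^p\,dx\\
&\lesssim\Psi(r)\int_{D(x,K^2r)}|\nabla f|^p\,dx .
\end{align*}

Finally, we check the cutoff energy condition with an ambient cutoff function. Let $x\in X$, $0<R\le8A$ and $T:=\tau(x,R)$. By Lemma \ref{lem:balls} and \eqref{eq:tau}, there is a constant $c>0$ such that $cT\le\tau(z,R/K)$ for all $z\in D(x,R)$. For such $z$ we get
\[
B(z,cT)\subseteq D(z,R)\subseteq D(x,2R).
\]
Hence
\[
\xi(y):=\Big(1-\frac1{cT}\inf_{z\in D(x,R)}|y-z|\Big)^+
\]
is a cutoff function for $D(x,R)\subseteq D(x,2R)$. It belongs to $\cF$, and $|\nabla\xi|\lesssim1/T$.

Let $y\in X$ and $0<r\le3R$. We may assume that $D(y,r)$ meets $D(x,2R)$, since otherwise $\xi$ vanishes on $D(y,r)$. Then $\rho(x,y)<5R$, so \eqref{eq:tau} and Lemma \ref{lem:balls} give
\[
\tau(y,r)\lesssim(r/R)\,\tau(y,R)\lesssim(r/R)\,T .
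\]
The area of $D(y,r)$ is at most a constant times $\tau(y,r)^2$. By \eqref{eq:volume},
\[
\G{\xi}(D(y,r))\lesssim\frac{\tau(y,r)^2}{T^p}\lesssim\Big(\frac rR\Big)^p\tau(y,r)^{2-p}\asymp\Big(\frac rR\Big)^p\frac{\mu(D(y,r))}{\Psi(r)} .\qedhere
\]
\end{proof}

The singular example with the same scale function is one-dimensional.

\begin{proposition}\label{prop:interval}
On $[0,1]$ with the Euclidean metric there are a doubling measure $\mu$ and a $p$-energy which satisfies \ref{eq:PI} and \ref{eq:CE} for some $\delta>0$, such that $\G{f}\perp\mu$ for all $f\in\cF$.
\end{proposition}

\begin{proof}
By the intermediate value theorem there is $a\in(0,1/2)$ with
\[
a^{1-p}+(1-a)^{1-p}=(2A)^p .
\]
Put $b:=(2A)^{-p}a^{1-p}$. Then $1/2<b<1$ and
\[
ba^{p-1}=(1-b)(1-a)^{p-1}=(2A)^{-p}.
\]

We define two probability measures $\nu$ and $\mu$. The intervals of generation $n$ are those of the grid of mesh $s_n$, and each of them has $M_n$ children. Each of the $M_n/2$ middle children receives the fraction $2(1-a)/M_n$ of the $\nu$-mass and the fraction $2(1-b)/M_n$ of the $\mu$-mass of its parent. Each of the other children receives the fractions $2a/M_n$ and $2b/M_n$. Both measures have full support and no atoms, and
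\[
\mu(I)\nu(I)^{p-1}=A^{-pn}s_n^p\quad\text{for every interval $I$ of generation $n$}.
\]
The events of lying in a middle child in the successive generations are independent, with probability $1-a$ under $\nu$ and $1-b$ under $\mu$. Since $a\ne b$, the law of large numbers shows that $\nu\perp\mu$.

The first and the last child of an interval receive the same fractions. As in \eqref{eq:neighbors}, adjacent intervals of the same generation therefore have comparable masses. If $s_{n+1}<r\le s_n$ and $I\ni x$ has generation $n$, then counting intervals of generation $n+1$ gives
\[
\nu(B(x,r))\asymp(r/s_n)\nu(I),\qquad\mu(B(x,r))\asymp(r/s_n)\mu(I).
\]
It follows that both measures are doubling and, by \eqref{eq:normal}, that
\begin{equation}\label{eq:product}
\mu(B(x,r))\,\nu(B(x,r))^{p-1}\asymp\Psi(r)\quad\text{for }0<r\le3 .
\end{equation}

Let $\cF$ consist of the functions $f(x)=f(0)+\int_0^xg\,d\nu$ with $g\in L^p(\nu)$, and put $d\G{f}:=|g|^p\,d\nu$. In the coordinate $u=\nu([0,x])$ this is the usual energy on $W^{1,p}(0,1)$. The norm in (E1) is equivalent to the usual one because the oscillation of $f$ is at most $\cE(f)^{1/p}$. Thus we have a $p$-energy, and its energy measures are singular with respect to $\mu$.

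By H\"older's inequality, $|f(y)-f(z)|^p\le\nu(J)^{p-1}\G{f}(J)$ for $y,z$ in an interval $J$. Together with \eqref{eq:product}, this gives \ref{eq:PI}.

Since $\nu$ is doubling, for each $x$ and $R<1$ there is a cutoff function $\xi$ for $B(x,R)\subseteq B(x,2R)$ which is piecewise linear in $u$, with slope at most a constant times $1/\nu(B(x,R))$. Suppose that $J=B(y,r)$ meets $B(x,2R)$ and that $r\le3R$. A doubling measure on an interval satisfies $\nu(J)\lesssim(r/R)^{\varepsilon}\nu(B(x,R))$ for some fixed $\varepsilon>0$. By \eqref{eq:product},
\[
\G{\xi}(J)\lesssim\frac{\nu(J)}{\nu(B(x,R))^p}\lesssim\Big(\frac rR\Big)^{p\varepsilon}\nu(J)^{1-p}\asymp\Big(\frac rR\Big)^{p\varepsilon}\frac{\mu(J)}{\Psi(r)} .\qedhere
\]
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If \eqref{eq:div} holds, then all $r_n$ are positive, and part (1) follows from Proposition \ref{prop:sing}. For part (2), the first space is given by Lemma \ref{lem:balls}, Lemma \ref{lem:volume} and Proposition \ref{prop:square}. The second one is given by Proposition \ref{prop:interval}.
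\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $p=2$. A Dirichlet form as in part (1) is a $2$-energy by Remark \ref{rem:DF}. By Lemma \ref{lem:char}, it satisfies the Poincar\'e inequality and the cutoff energy condition, and hence also the capacity bound. Thus Theorem \ref{thm:general}(1) applies.

Suppose that \eqref{eq:div} fails. The $2$-energies in Propositions \ref{prop:square} and \ref{prop:interval} are the strongly local regular Dirichlet forms
\[
\int\nabla f\cdot\nabla g\,dx\qquad\text{and}\qquad\int\frac{df}{d\nu}\,\frac{dg}{d\nu}\,d\nu
\]
with their energy measures. By Lemma \ref{lem:char}, both satisfy \ref{eq:HKE}. This proves part (2) and the first claim in part (3).

For the remaining claim, denote these two spaces by $(X_1,\mu_1)$ and $(X_2,\mu_2)$. Equip $X_1\times X_2$ with the measure $\mu_1\times\mu_2$ and with the maximum of the two metrics. This space is compact and geodesic. Its balls are products of balls, so the measure is doubling. The pair of independent diffusions corresponds to the product Dirichlet form, which is strongly local and regular; see \cite[Chapter V]{BH} for product forms. Its heat kernel is the product of the two heat kernels, and therefore it satisfies \ref{eq:HKE}.

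Take non-constant continuous functions $f_1$ and $f_2$ in the domains of the two factors. The energy measure of $f_1(x_1)+f_2(x_2)$ is
\[
\G{f_1}\times\mu_2+\mu_1\times\G{f_2}.
\]
Both terms are non-zero. With respect to $\mu_1\times\mu_2$, the first is absolutely continuous and the second is singular.
\end{proof}

\end{document}
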